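# Morris's pressure inequality from base times height

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of Morris's inequality for the matrix pressure. It treats all exponents $s>0$ together, and its only geometric input is that the volume of a parallelepiped is base times height. It lowers the constant from $d^{2+(d+1)s}\max\{d^{1-s},1\}$ to $(d(d+1)/2)^{\max\{1,s\}}$. The same argument proves Bochi's inequality for the joint spectral radius with a constant polynomial in the dimension.

## 1. Introduction

Let $\|\cdot\|$ denote the Euclidean norm on $\mathbb R^d$ and the induced norm on $M_d(\mathbb R)$. Let $s>0$, and let $\mu$ be a Borel measure on $M_d(\mathbb R)$ with $\int\|A\|^s\,d\mu(A)<\infty$. Writing $\mu^n$ for the $n$-fold product measure, put

$$
a_n=\int\|A_1\cdots A_n\|^s\,d\mu^n,\qquad R=\lim_{n\to\infty}a_n^{1/n}.
$$

The limit exists because $a_{n+k}\le a_na_k$. The *norm pressure* is $\mathbf M(\mu,s)=\log R\in[-\infty,\infty)$. The main theorem of Morris [8, Theorem 1.2] is the inequality

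$$
a_d\le K_{d,s}\,R\,a_1^{d-1},\qquad K_{d,s}=d^{2+(d+1)s}\max\{d^{1-s},1\}.
\tag{M}
$$

Morris deduces from it that the pressure and the affinity dimension are continuous, and that for finite sets of matrices they can be computed to any prescribed accuracy.

We prove the following.

**Theorem 1.** *Let $d\ge1$ and $s>0$, and put $m=d(d+1)/2$ and $p=\max\{1,s\}$. Every Borel measure $\mu$ on $M_d(\mathbb R)$ with $\int\|A\|^s\,d\mu(A)<\infty$ satisfies*

$$
a_d\le m^{p}\,R\,a_1^{d-1}.
$$

The hypotheses are exactly those of (M). In particular, $\mu$ may be infinite or have unbounded support, the matrices may be singular, and $R$ may be zero. Since

$$
m^p\le d^{2p}\le d^{2+2s}\le K_{d,s},
$$

Theorem 1 implies (M) for all $d$ and $s$. For example, when $d=3$ and $s=1$ the constant falls from $729$ to $6$.

### Previous work

The model for (M) is Bochi's inequality [1, Theorem A]. For a nonempty bounded set $S$ of $d\times d$ matrices, let $S^n$ be the set of products of length $n$. Let $\|S\|=\sup_{A\in S}\|A\|$, and let $\rho(S)=\lim\|S^n\|^{1/n}$ be the joint spectral radius. Bochi proved that, for every operator norm,

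$$
\|S^d\|\le C_d\,\rho(S)\,\|S\|^{d-1}.
\tag{B}
$$

Kozyakin [7] gave the value $C_d=d^{3d/2}$. Breuillard [2, Theorem 6] obtained a polynomial constant at the cost of longer products:

$$
\|S^{2d^2}\|\le 2^7d^4\rho(S)\|S\|^{2d^2-1}.
$$

The only earlier proof of (M) that I know is Morris's. It follows Bochi's scheme and uses a proposition and five lemmas, in four stages.

1. Construct a norm adapted to $\mu$ when $s\ge1$, and an $s$-homogeneous $F$-norm when $s<1$.
2. Approximate its unit ball by an ellipsoid, using John's theorem. When $s<1$, first compare the ball with its convex hull, using the Fenchel–Carathéodory theorem.
3. Deduce that $\int\|BAB^{-1}\|^s\,d\mu(A)$ is small for a suitable invertible $B$.
4. Undo the conjugation. This is done by diagonalising $B$ with the singular value decomposition, expanding the entries of $A_1\cdots A_d$ as sums over paths, and applying the pigeonhole principle to each path.

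Recent work on the joint spectral radius uses an Auerbach basis in place of John's ellipsoid; see Epperlein and Wirth [5] and Colbrook and Stepaniants [4, §2]. The argument in [4] continues with a singular value decomposition and entrywise estimates. It bounds products of every length, and at length $d$ it gives (B) with a superexponential constant. Using an Auerbach basis in Morris's proof would shorten stage 2, but the conjugation of stage 3 and its removal in stage 4 would remain.

### What is new

We keep the series used in stage 1. It goes back to Rota and Strang [10], and appears for the pressure in [3, Proposition 2.17] and [8, Lemma 3.3]. We do not need it to define a norm or an $F$-norm.

Stages 2–4 are replaced by two applications of "base times height" and a telescoping sum. There is no convexity argument, so there is no separate construction for $s<1$. There is also no change of basis, so the singular value decomposition and the expansion into matrix entries disappear.

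Maximising a volume is a classical device. It proves Auerbach's lemma, and is used in the theory of $s$-numbers [9] and in low-rank approximation [6]. The new step is inequality (4) below. It says that maximal parallelepipeds of consecutive dimensions span subspaces $V_k$ which the matrices map approximately into $V_{k-1}$. Exact inclusions $AV_k\subset V_{k-1}$ would force every product of $d$ matrices to vanish, and the approximate inclusions give Theorem 1.

Section 2 contains the whole proof. Section 3 shows that the constant cannot be smaller than $d^p$, and proves (B) with $C_d\le2d^3$. To my knowledge, constants polynomial in $d$ are new for both (M) and (B).

## 2. Proof of Theorem 1

The zero matrix contributes nothing to any $a_n$, so we may assume $\mu(\{0\})=0$. Then $a_1<\infty$ makes $\mu$ $\sigma$-finite, and Tonelli's theorem applies.

**Step 1: an adapted gauge.** Fix $r>R$ and define $N:\mathbb R^d\to[0,\infty)$ by

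$$
N(x)^s=\|x\|^s+\sum_{n\ge1}r^{-n}\int\|A_1\cdots A_nx\|^s\,d\mu^n .
$$

Since $\sum r^{-n}a_n<\infty$, the function $N$ is finite, and it is continuous by dominated convergence. Also $N(x)\ge\|x\|$ and $N(tx)=|t|N(x)$. Hence $\Omega=\{N\le1\}$ is compact and spans $\mathbb R^d$. Shifting the index of summation gives

$$
\int N(Av)^s\,d\mu(A)=r\bigl(N(v)^s-\|v\|^s\bigr)\le r\qquad(v\in\Omega).
\tag{1}
$$

**Step 2: base times height.** For each $k=1,\dots,d$, choose a set $E_k$ of $k$ vectors of $\Omega$ spanning a parallelepiped of the largest possible $k$-dimensional volume $\omega_k>0$. Put $E_0=\varnothing$ and $\omega_0=1$. Let $P_k$ be the orthogonal projection onto $V_k=\operatorname{span}E_k$, and let $Q_k=I-P_k$. Thus $Q_0=I$ and $Q_d=0$. The subspaces $V_k$ need not be nested.

Fix $k\ge1$. For $y\ne0$, adjoin the vector $y/N(y)\in\Omega$ to $E_{k-1}$. The resulting parallelepiped has base $\omega_{k-1}$, height $\|Q_{k-1}y\|/N(y)$, and volume at most $\omega_k$. Therefore

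$$
\|Q_{k-1}y\|\le\frac{\omega_k}{\omega_{k-1}}\,N(y)\qquad(y\in\mathbb R^d).
\tag{2}
$$

Next let $x=\sum_{v\in E_k}c_vv\in V_k$, and replace one vector $v$ of $E_k$ by $x$. The resulting parallelepiped has volume $|c_v|\,\omega_k$. Its base, spanned by $E_k\setminus\{v\}$, has volume at most $\omega_{k-1}$, and its height is at most $\|x\|$. Therefore

$$
|c_v|\le\frac{\omega_{k-1}}{\omega_k}\,\|x\|.
\tag{3}
$$

For any matrix $A$ we have $\|Q_{k-1}Ax\|\le\sum_{v\in E_k}|c_v|\,\|Q_{k-1}Av\|$. When we insert (2) and (3), the volumes cancel, leaving

$$
\|Q_{k-1}AP_k\|\le\sum_{v\in E_k}N(Av).
\tag{4}
$$

**Step 3: telescope and integrate.** Let $A_1,\dots,A_d$ be any matrices. Inserting $I=P_k+Q_k$ to the right of $A_k$ gives

$$
\|Q_{k-1}A_k\cdots A_d\|-\|A_k\|\,\|Q_kA_{k+1}\cdots A_d\|
\le\|Q_{k-1}A_kP_k\|\prod_{i>k}\|A_i\|.
$$

Multiply by $\prod_{i<k}\|A_i\|$ and sum over $k=1,\dots,d$. The left side telescopes. Using $Q_0=I$, $Q_d=0$ and (4), we obtain

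$$
\|A_1\cdots A_d\|\le\sum_{k=1}^d\ \sum_{v\in E_k}N(A_kv)\prod_{i\ne k}\|A_i\|.
\tag{5}
$$

The right side has $1+2+\dots+d=m$ terms, and the vectors $v$ do not depend on the $A_i$. Raise (5) to the power $s$, use the elementary inequality $(t_1+\dots+t_m)^s\le m^{p-1}(t_1^s+\dots+t_m^s)$, and integrate against $\mu^d$. By (1), the $s$-th power of each term has integral at most $r\,a_1^{d-1}$. Hence $a_d\le m^p\,r\,a_1^{d-1}$. Let $r\downarrow R$. ∎

## 3. Two complements

Nothing in this section is needed for Theorem 1.

### 3.1. A lower bound for the constant

**Proposition 2.** *Fix $d$ and $s$. If $a_d\le K R\,a_1^{d-1}$ for every finite, finitely supported measure $\mu$, then $K\ge d^{\,p}$.*

*Proof.* Let $J$ be the $d\times d$ nilpotent Jordan block, so that $\|J^j\|=1$ for $0\le j<d$ and $J^d=0$. Let $\varepsilon>0$.

First take $\mu=\delta_{J+\varepsilon I}$. Then $R=\varepsilon^s$ by the spectral radius formula, and $a_1\le(1+\varepsilon)^s$. The top right entry of $(J+\varepsilon I)^d$ is $d\varepsilon$, so $a_d\ge(d\varepsilon)^s$. Letting $\varepsilon\to0$ gives $K\ge d^s$.

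Next take $\mu=\delta_J+\varepsilon\delta_I$. Then

$$
a_n=\sum_{j=0}^{d-1}\binom nj\varepsilon^{n-j},
$$

so $R=\varepsilon$, $a_1\le1+\varepsilon$ and $a_d\ge d\varepsilon$. Letting $\varepsilon\to0$ gives $K\ge d$. ∎

The optimal constant in (M) therefore lies between $d^p$ and $(d(d+1)/2)^p$. We do not determine it exactly.

### 3.2. Bochi's inequality with a polynomial constant

**Theorem 3.** *For the operator norm induced by any norm on $\mathbb R^d$ or $\mathbb C^d$, inequality (B) holds with*

$$
C_d=\frac{d(d+1)(2d+1)}3\le2d^3.
$$

*For the Euclidean norm on $\mathbb R^d$ it holds with $C_d=d(d+1)/2$.*

By submultiplicativity, this also implies the inequality of Breuillard quoted in the introduction.

*Proof.* Fix $r>\rho(S)$ and use the Rota–Strang norm

$$
N(x)=\sup_{n\ge0}\ \sup_{B\in S^n}r^{-n}\|Bx\|,\qquad S^0=\{I\}.
$$

It satisfies $N(Av)\le r$ whenever $A\in S$ and $v\in\Omega=\{N\le1\}$. The proof of (5) used only that $N$ is continuous, absolutely homogeneous and positive away from $0$. So in the Euclidean case (5) gives $\|S^d\|\le m\,r\,\|S\|^{d-1}$, and we let $r\downarrow\rho(S)$.

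For a general norm, define

$$
\operatorname{vol}(x_1,\dots,x_k)=\max\bigl|\det\bigl(f_i(x_j)\bigr)_{i,j=1}^k\bigr|,
$$

where the maximum is over linear functionals $f_1,\dots,f_k$ of norm at most $1$. The empty tuple has volume $1$. This function is continuous, symmetric, and positive on independent tuples. Replacing $x_j$ by $\sum_i c_ix_i$ multiplies it by $|c_j|$. With $W=\operatorname{span}(x_1,\dots,x_{k-1})$, "base times height" becomes

$$
\operatorname{vol}(x_1,\dots,x_{k-1})\operatorname{dist}(y,W)
\le\operatorname{vol}(x_1,\dots,x_{k-1},y)
\le k\operatorname{vol}(x_1,\dots,x_{k-1})\,\|y\|.
$$

For the first inequality, use the Hahn–Banach theorem to choose $f_k$ vanishing on $W$ with $f_k(y)=\operatorname{dist}(y,W)$. For the second, expand the determinant along its last column.

Choose $E_k$ and $V_k$ as in Step 2, using this volume. Then (2) holds with $\operatorname{dist}(y,V_{k-1})$ on the left, and (3) holds with an extra factor $k$ on the right. Hence, for $A\in S$ and $x'\in V_k$,

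$$
\operatorname{dist}(Ax',V_{k-1})\le k\,\|x'\|\sum_{v\in E_k}N(Av)\le k^2r\,\|x'\|.
$$

For an arbitrary vector $x$, let $x'$ be a nearest point of $V_k$. Then $\|x'\|\le2\|x\|$, so

$$
\operatorname{dist}(Ax,V_{k-1})-\|S\|\operatorname{dist}(x,V_k)\le2k^2r\,\|x\|.
$$

Given $A_1,\dots,A_d\in S$ and a unit vector $u$, apply this with $A=A_k$ and $x=A_{k+1}\cdots A_du$. Multiply by $\|S\|^{k-1}$ and sum over $k$. Since $V_0=\{0\}$ and $V_d$ is the whole space, the left side telescopes, and we obtain

$$
\|A_1\cdots A_du\|\le2\sum_{k=1}^dk^2\;r\,\|S\|^{d-1}
=\frac{d(d+1)(2d+1)}3\,r\,\|S\|^{d-1}.
$$

Let $r\downarrow\rho(S)$. ∎
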